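\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\title{An elementary proof of the convergence of the learning curve for Gaussian process regression.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{example}{Example}
\newtheorem{prop}{Proposition}

\begin{document}

\maketitle

\section{Abstract}

This paper concerns the mean squared error of Gaussian process regression when the noise variance grows in proportion to the number $n$ of observations. Le Gratiet and Garnier expressed the limit of this error through the eigenvalues and eigenfunctions of the covariance kernel. We give a short and elementary proof of their theorem. It consists of one termwise integration, one linear identity in $\mathbb{R}^n$ and the fourth moment of a sum of bounded real variables. It uses no truncation of the kernel, no reproducing kernel Hilbert space and no limit theorem for vectors or operators. Degenerate and non-degenerate kernels are treated together, and the convergence is almost sure for both. The argument also applies to heterogeneous noise and to non-random designs.

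\paragraph{Keywords:} Gaussian process regression, learning curves, equivalent kernel, Nystr\"om method, almost sure convergence.

\section{Introduction}

Gaussian process regression predicts an unknown function from finitely many observations and attaches a mean squared error to each prediction \cite{RW06}. The average of this error over the input space, as a function of the size of the training set, is called the learning curve.

When the observations come from repeated experiments or from a Monte-Carlo simulator, their accuracy depends on the effort spent on each of them. If a given effort is shared among $n$ points, the noise variance at each point is proportional to $n$. The error then has a non-trivial limit for large $n$, which tells what precision this effort can buy.

Learning curves have been studied in numerical analysis (see \cite{Ri00}) and in statistics, where bounds and approximations in terms of the spectrum of the kernel were obtained in \cite{OV99} and \cite{SH02}. For degenerate kernels, which have finitely many non-zero eigenvalues, the limit follows from the Woodbury formula and the law of large numbers. Le Gratiet and Garnier \cite{LG12,LG15} established it for non-degenerate kernels. The proof in \cite{LG12} starts from the degenerate case, obtains a lower bound by truncating the kernel, and obtains an upper bound from a Neumann series whose terms are multiple sums over eigenfunctions.

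The literature on kernel methods offers a shorter route, and it is the simplest one that we know of. The error is written with the resolvent of an empirical covariance operator on a reproducing kernel Hilbert space, and this operator is shown to converge. The same quantity is studied in this framework for support estimation in \cite{DRT14} and as a regularized Christoffel function in \cite{PBV18}. Alternatively, the error can be seen as the bias of a noiseless kernel ridge regression \cite{YBP17}, to which the estimates of Smale and Zhou \cite{SZ07} apply. These arguments rest on operator calculus and on limit theorems for random variables with values in a Hilbert space.

The main result of this paper is a proof that needs none of these tools. We show that the mean squared error differs from its limit by an explicit combination of $n+1$ quadrature errors. Each of them is an average of bounded real variables, and a fourth moment shows that the combination tends to zero.

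The ingredients have precedents. Our auxiliary function is the equivalent kernel (see \cite{Si84} and \cite[Section 7.1]{RW06}), which is also the main tool of \cite{YBP17}. Inserting the exact solution of an integral equation into its discretization is the classical way of analyzing the Nystr\"om method \cite[Chapter 4]{At97}. The closest earlier argument is that of \cite{SZ07}, where the resulting residual is bounded in the norm of the reproducing kernel Hilbert space. The fourth moment computation follows Cantelli's proof of the strong law \cite[Section 6]{Bi95}. What we add is the observation that the residual is needed only at the design points and at the prediction point, so that the Hilbert space can be dispensed with.

The plan is the following. First, we recall the model. Second, we state the theorem, outline its proof and deduce the limit of the learning curve. Third, we apply the same argument to two more general settings. The complete proof is in Appendix \ref{A_proof}.

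\section{Gaussian process regression with noisy observations}

Let $Z$ be a centered Gaussian process on $\mathbb{R}^d$ with covariance kernel $k$. The design points $x_1,\dots,x_n$ are drawn independently from a probability measure $\mu$, and we observe $z_i = Z(x_i)+\varepsilon_i$. The errors $\varepsilon_i$ are independent of each other, of $Z$ and of the design. They have the law $\mathcal{N}(0,n\tau)$, where $\tau>0$ is fixed.

\begin{example}[Replications, after \cite{LG12}]
Suppose that $T$ runs of an experiment, each with noise variance $\sigma_\varepsilon^2$, are divided equally among $n$ points. The average of the runs made at one point has noise variance $n\sigma_\varepsilon^2/T$. This is the model above with $\tau=\sigma_\varepsilon^2/T$.
\end{example}

Write $K=[k(x_i,x_j)]_{1\leq i,j\leq n}$ and $k(x)=[k(x,x_i)]_{1\leq i\leq n}$. The Best Linear Unbiased Predictor (BLUP) of $Z(x)$ is $\sum_i a_i z_i$, where the vector of weights is
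\begin{equation}\label{weights}
a=(K+n\tau I)^{-1}k(x).
\end{equation}
Its Mean Squared Error (MSE) for the given design is
\begin{equation}\label{MSE}
\sigma_n^2(x)=k(x,x)-a^Tk(x)\geq 0 .
\end{equation}
The learning curve is the Integrated Mean Squared Error
\begin{equation}
\mathrm{IMSE}_n=\int \sigma_n^2(x)\,d\mu(x).
\end{equation}
Both quantities are random through the design only. We write $\mathbb{E}_\mu$ for the expectation over the design, and all the convergences below refer to this randomness.

\section{Convergence of the learning curve}\label{convergence}

We keep the assumptions of \cite{LG12}. The kernel $k$ is continuous on $\mathbb{R}^d\times\mathbb{R}^d$ and
\begin{displaymath}
\kappa=\sup_{x\in\mathbb{R}^d}k(x,x)<\infty .
\end{displaymath}
The operator $(T_{\mu,k}f)(x)=\int k(x,t)f(t)\,d\mu(t)$ has an orthonormal basis $(\phi_p)_{p\geq0}$ of eigenfunctions in $L^2_\mu(\mathbb{R}^d)$, with eigenvalues $\lambda_p\geq0$. We denote by $S$ any Borel set with $\mu(S)=1$ on which Mercer's representation holds pointwise:
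\begin{equation}\label{Mercer}
k(x,x')=\sum_{p\geq0}\lambda_p\phi_p(x)\phi_p(x'),\qquad x,x'\in S .
\end{equation}
The statement in \cite{LG12} takes this representation on $S=\mathbb{R}^d$. Mercer's theorem always provides it on the support of $\mu$, compact or not \cite{SS12}. The theorem below covers both choices, and Proposition \ref{prop1} gives the limit at the points outside $S$.

\begin{theo}\label{theo1}
Under these assumptions, whether or not the kernel is degenerate, we have for every $x\in S$
\begin{equation}\label{limit}
\sigma_n^2(x)\stackrel{n\rightarrow\infty}{\longrightarrow}\sigma_\infty^2(x)=\sum_{p\geq0}\frac{\tau\lambda_p}{\tau+\lambda_p}\phi_p(x)^2
\end{equation}
almost surely, and hence in probability. More precisely, for all $n\geq1$,
\begin{equation}\label{moment}
\mathbb{E}_\mu\left[\left(\sigma_n^2(x)-\sigma_\infty^2(x)\right)^4\right]\leq\frac{C^4}{n^2},
\qquad C=\frac{4\kappa^2}{\tau}\left(1+\sqrt{\kappa/\tau}\right).
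\end{equation}
\end{theo}

We outline the argument here and check each step in Appendix \ref{A_proof}.\\

\emph{Sketch of Proof.} The announced limit is $\tau g(x)$, where $g$ is a bounded solution of
\begin{displaymath}
\tau g(y)+\int k(y,t)g(t)\,d\mu(t)=k(x,y).
\end{displaymath}
Let $r(y)$ be the error made when this integral is replaced by an average over the design. Writing the equation at $x_1,\dots,x_n$ and at $x$ gives the exact identity
\begin{displaymath}
\sigma_n^2(x)-\tau g(x)=\sum_{i=1}^n a_i\,r(x_i)-r(x).
\end{displaymath}
The weights satisfy $\sum_i a_i^2\leq\kappa/(n\tau)$, and each of the $n+1$ values of $r$ has a fourth moment of order $n^{-2}$. The Cauchy-Schwarz inequality then gives (\ref{moment}), whose right hand side is summable in $n$. $\blacksquare$

\paragraph{Remark 1} Theorem \ref{theo1} contains Theorem 1 of \cite{LG12}, where the convergence is in probability for non-degenerate kernels and almost sure for degenerate ones. It also contains Remark 1 of that paper, which asserts almost sure convergence when the eigenfunctions are uniformly bounded.

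\paragraph{Remark 2} For comparison, here is the operator proof. One introduces the reproducing kernel Hilbert space $\mathcal{H}$ of $k$, the elements $k_x=k(x,\cdot)$ and the operator $\Sigma_n=\frac1n\sum_i k_{x_i}\otimes k_{x_i}$. An operator form of the Woodbury formula gives $\sigma_n^2(x)=\tau\langle k_x,(\Sigma_n+\tau I)^{-1}k_x\rangle_{\mathcal{H}}$. The law of large numbers in the space of Hilbert-Schmidt operators shows that $\Sigma_n$ converges. One passes to the limit in the resolvent, and finally diagonalizes the limit operator in $\mathcal{H}$ by relating it to $T_{\mu,k}$. The variant of \cite{SZ07} uses a concentration inequality in $\mathcal{H}$ as its probabilistic step, but keeps $\mathcal{H}$, $\Sigma_n$ and the resolvent. In our proof the only inverse is the one in the definition (\ref{weights}) of the BLUP, and no limit theorem of probability is quoted. The Hilbert space methods also yield almost sure convergence and the order $n^{-1/2}$, with a better dependence on small $\tau$. We claim novelty for the proof and not for these refinements.\\

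The limit of the learning curve, which is Theorem 2 of \cite{LG12}, follows at once.

\begin{theo}\label{theo2}
Under the same assumptions, we have almost surely
\begin{equation}
\mathrm{IMSE}_n\stackrel{n\rightarrow\infty}{\longrightarrow}\mathrm{IMSE}_\infty=\sum_{p\geq0}\frac{\tau\lambda_p}{\tau+\lambda_p}.
\end{equation}
\end{theo}

\emph{Proof.} Monotone convergence gives $\mathrm{IMSE}_\infty=\int_S\sigma_\infty^2\,d\mu$. By Jensen's inequality, Fubini's theorem and (\ref{moment}), we get $\mathbb{E}_\mu[(\mathrm{IMSE}_n-\mathrm{IMSE}_\infty)^4]\leq C^4/n^2$. The series $\sum_n(\mathrm{IMSE}_n-\mathrm{IMSE}_\infty)^4$ thus has finite mean, so its terms tend to zero almost surely. $\blacksquare$

\section{Applications of the proof}

The eigenfunctions serve only to write $g$ explicitly, and the law of the design serves only to show that $r$ is small. This leads to two extensions. Neither is needed for Theorem \ref{theo1}.

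\subsection{Heterogeneous noise and arbitrary prediction points}

Let the noise variance at $x_i$ be $n\tau(x_i)$, a case which the theorem of \cite{LG12} does not cover. The matrix $\tau I$ in (\ref{weights}) becomes $\Delta=\mathrm{diag}(\tau(x_1),\dots,\tau(x_n))$.

\begin{prop}\label{prop1}
Let $k$ be as in Section \ref{convergence}, and let $\tau(\cdot)$ be a bounded measurable function with $\tau(\cdot)\geq\tau_0>0$. For every $x\in\mathbb{R}^d$, the equation
\begin{equation}\label{hetero}
\tau(y)g(y)+\int k(y,t)g(t)\,d\mu(t)=k(x,y),\qquad y\in\mathbb{R}^d,
\end{equation}
has a unique bounded measurable solution $g$, and $\sigma_n^2(x)\rightarrow\tau(x)g(x)$ almost surely.
\end{prop}

\emph{Proof.} The operator $f\mapsto\tau f+T_{\mu,k}f$ on $L^2_\mu$ is bounded, self-adjoint and at least $\tau_0I$. Hence exactly one $u\in L^2_\mu$ satisfies (\ref{hetero}) $\mu$-almost everywhere, and a bounded solution can only be
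\begin{equation}\label{extension}
g(y)=\frac{1}{\tau(y)}\left(k(x,y)-\int k(y,t)u(t)\,d\mu(t)\right).
\end{equation}
This function is bounded because $|k|\leq\kappa$. It equals $u$ almost everywhere, so it solves (\ref{hetero}) at every point. Appendices \ref{A2} and \ref{A3} now apply with $S=\mathbb{R}^d$. One replaces $\tau I$ by $\Delta$, $\tau g(y)$ by $\tau(y)g(y)$, $\kappa/\tau$ by $\kappa/\tau_0$ in (\ref{stability}), and $b$ by $2\kappa\sup|g|$. $\blacksquare$

\paragraph{Remark 3} Let $\tau$ be constant and set $c_p(x)=\int k(x,t)\phi_p(t)\,d\mu(t)$. Then $u=\sum_p c_p(x)\phi_p/(\tau+\lambda_p)$, and (\ref{extension}) shows that the limit at any $x\in\mathbb{R}^d$ is
\begin{displaymath}
k(x,x)-\sum_{p\geq0}\frac{c_p(x)^2}{\tau+\lambda_p}.
\end{displaymath}
For $x\in S$ we have $c_p(x)=\lambda_p\phi_p(x)$, and we recover (\ref{limit}).

\subsection{Non-random designs}

\begin{prop}\label{prop2}
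In the setting of Proposition \ref{prop1}, suppose that $\tau(\cdot)$ is continuous. Take deterministic designs, which may change with $n$, whose empirical measures $\mu_n=\frac1n\sum_i\delta_{x_i}$ converge weakly to $\mu$. Then $\sigma_n^2(x)\rightarrow\tau(x)g(x)$ for every $x\in\mathbb{R}^d$.
\end{prop}

\emph{Proof.} Inequality (\ref{stability}), modified as above, holds for any design. By (\ref{extension}) and dominated convergence $g$ is continuous, so the function $h$ of (\ref{h}) is bounded and continuous. Products of weakly convergent probability measures on $\mathbb{R}^d$ converge weakly to the product of the limits \cite[Theorem 2.8]{Bi99}. Therefore
\begin{displaymath}
r(x)=\int h(x,t)\,d\mu_n(t)\qquad\mbox{and}\qquad
\rho^2=\iiint h(y,t)h(y,t')\,d\mu_n(t)\,d\mu_n(t')\,d\mu_n(y)
\end{displaymath}
converge to the same integrals taken with $\mu$. These vanish since $\int h(y,t)\,d\mu(t)=0$ for all $y$. $\blacksquare$

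\section{Conclusion}

The theorem of Le Gratiet and Garnier reduces to one identity: the gap between the MSE and its limit is the error that the BLUP makes in predicting the quadrature error $r$. The noise keeps the weights of the BLUP small, and $r$ is small because it is an average of centered bounded terms. Neither fact depends on the number of non-zero eigenvalues, which is why non-degenerate kernels need no special treatment.

\appendix

\section{Proof of the main theorem}\label{A_proof}

We fix $x\in S$. Almost surely all the design points lie in $S$, and all the integrals are taken over $S$.

\subsection{Proof of Theorem \ref{theo1}: the integral equation}\label{A1}

For $y\in S$, let
\begin{displaymath}
g(y)=\sum_{p\geq0}\frac{\lambda_p}{\tau+\lambda_p}\phi_p(x)\phi_p(y),
\qquad\mbox{so that}\qquad \tau g(x)=\sigma_\infty^2(x).
\end{displaymath}
By (\ref{Mercer}) and the Cauchy-Schwarz inequality, $\sum_p\lambda_p|\phi_p(y)\phi_p(t)|\leq\kappa$ for $y,t\in S$. The series for $k$ and $g$ thus converge absolutely, with partial sums bounded by $\kappa$ and $\kappa/\tau$. We may therefore integrate their product term by term, and orthonormality gives
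\begin{equation}\label{integral}
\tau g(y)+\int k(y,t)g(t)\,d\mu(t)
=\sum_{p\geq0}\frac{\tau\lambda_p+\lambda_p^2}{\tau+\lambda_p}\phi_p(x)\phi_p(y)=k(x,y).
\end{equation}

\subsection{Proof of Theorem \ref{theo1}: the error identity}\label{A2}

Define the quadrature error
\begin{displaymath}
r(y)=\frac1n\sum_{j=1}^n k(y,x_j)g(x_j)-\int k(y,t)g(t)\,d\mu(t),
\end{displaymath}
and the vectors $G=[g(x_i)]_{1\leq i\leq n}$ and $R=[r(x_i)]_{1\leq i\leq n}$. Equation (\ref{integral}) at $y=x_1,\dots,x_n$ and at $y=x$ reads
\begin{align*}
k(x)+R&=\tfrac1n(K+n\tau I)G,\\
k(x,x)+r(x)&=\tfrac1n k(x)^TG+\tau g(x).
\end{align*}
Multiply the first line by $a^T$ and subtract it from the second. The terms in $G$ cancel by (\ref{weights}), and by (\ref{MSE}) there remains
\begin{equation}\label{identity}
\sigma_n^2(x)-\tau g(x)=a^TR-r(x).
\end{equation}
Since $K$ is positive semi-definite and $\sigma_n^2(x)\geq0$,
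\begin{displaymath}
n\tau\,a^Ta\leq a^T(K+n\tau I)a=a^Tk(x)\leq k(x,x)\leq\kappa .
\end{displaymath}
The Cauchy-Schwarz inequality applied to $a^TR$ then gives
\begin{equation}\label{stability}
\left|\sigma_n^2(x)-\tau g(x)\right|\leq|r(x)|+\sqrt{\kappa/\tau}\;\rho,
\qquad\mbox{where}\quad\rho^2=\frac1n\sum_{i=1}^n r(x_i)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{theo1}: the fourth moment}\label{A3}

We have $r(y)=\frac1n\sum_j h(y,x_j)$ with
\begin{equation}\label{h}
h(y,t)=k(y,t)g(t)-\int k(y,s)g(s)\,d\mu(s).
\end{equation}
This function is bounded by $b=2\kappa^2/\tau$, and $\int h(y,t)\,d\mu(t)=0$ for every $y\in S$.

Let $y$ be $x$ or a design point $x_i$, and expand
\begin{displaymath}
n^4r(y)^4=\sum_{j_1,j_2,j_3,j_4=1}^n h(y,x_{j_1})\,h(y,x_{j_2})\,h(y,x_{j_3})\,h(y,x_{j_4}).
\end{displaymath}
If the four indices take at least three distinct values, then two values occur only once. Let $j$ be one of them, chosen different from $i$ when $y=x_i$. The variable $x_j$ enters the product only through the factor $h(y,x_j)$, so integrating first in $x_j$ shows that the product has mean zero. The other quadruples take at most two values, and there are at most $2^4n^2$ of them. Hence
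\begin{displaymath}
\mathbb{E}_\mu[r(y)^4]\leq(2b)^4/n^2 .
\end{displaymath}
The same bound holds for $\mathbb{E}_\mu[\rho^4]$, because $\rho^4\leq\frac1n\sum_i r(x_i)^4$. The triangle inequality in $L^4$ applied to (\ref{stability}) now gives (\ref{moment}), with $C=2b\,(1+\sqrt{\kappa/\tau})$.

Finally, by (\ref{moment}) the series $\sum_n(\sigma_n^2(x)-\sigma_\infty^2(x))^4$ has finite mean. It is therefore finite almost surely, and its terms tend to zero. This is (\ref{limit}). $\blacksquare$

\end{document}
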